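\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}_{t,q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\detq}{{\det}_q}
\newcommand{\Red}{\cD_q(GL_2)/\!\!/_{\mathcal{I}_t}U}

\title[Trace identities and the Harish-Chandra isomorphism]{Trace identities and the Harish-Chandra isomorphism for quantum $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balagovi\'c and Jordan that the quantum Hamiltonian reduction of $\cD_q(GL_2)$ is the spherical double affine Hecke algebra of $GL_2$, for their full range of parameters. The map $x\mapsto x+T^{-1}xT^{-1}$ on the double affine Hecke algebra obeys the same few identities as the quantum trace of $2\times2$ matrices. The relations of both algebras follow from these identities by a single short calculation.
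\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex reductive group with Lie algebra $\mathfrak g$, Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Taking radial parts of invariant differential operators gives Harish-Chandra's map $D(\mathfrak g)^G\to D(\mathfrak h)^W$. By work of Levasseur and Stafford \cite{LS}, this map exhibits $D(\mathfrak h)^W$ as a quantum Hamiltonian reduction of $D(\mathfrak g)$. For $G=GL_N$ the reduction can be performed at a parameter, and Etingof and Ginzburg \cite{EG} related the result to the spherical rational Cherednik algebra.

In the multiplicative version of this picture, $D(\mathfrak g)$ becomes the algebra $\cD_q(GL_N)$ of quantum differential operators, the symmetry is that of $U=U_q\mathfrak{gl}_N$, and the expected answer is the spherical subalgebra $e\HH e$ of the double affine Hecke algebra (DAHA). Isomorphisms of this kind were found at roots of unity in \cite{VV} and for formal parameters in \cite{J}. Balagovi\'c and Jordan \cite{BJ} proved one for $N=2$, for every $t\neq\pm i$ and every $q$ other than a nontrivial root of unity.

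\subsection{Main result}
We give a new proof of their theorem, restated below as Theorem \ref{main}: there is an explicit graded isomorphism
\[
HC_{t,q}:\Red\xrightarrow{\ \cong\ }e\HH e .
\]
The algebra $\cD_q(GL_2)$ is built from the entries of two $2\times2$ matrices $A$ and $D$. We compare the algebra of matrices over it with the \emph{whole} DAHA, using the following dictionary.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c}
\mathrm{Mat}_2(\cD_q(GL_2)) & \HH\\ \hline
\text{scalar matrices} & \text{the centralizer of }T\\
\tr_q & x\mapsto x+T^{-1}xT^{-1}\\
A,\quad D & Y_1,\quad T^2X_1\\
\text{the moment map }DA^{-1}D^{-1}A & q^2T^2
\end{array}
\]
Both columns satisfy the three axioms of Definition \ref{def-system}. The relations among traces follow from these axioms (Lemma \ref{identities}), so they are proved only once. The one involving $t$ is a quantum form of Fricke's formula for the trace of a commutator.

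The proof in \cite{BJ} treats the two algebras separately. It checks eleven relations in $e\HH e$ and sixteen in $\cD_q(GL_2)^U$ by direct computations, the longest of which are omitted. It then applies the Diamond Lemma, a linear independence argument and a Hilbert series calculation on each side. Here the Diamond Lemma is not needed, the basis of $e\HH e$ is read off from a free module of rank four, and the invariants are never multiplied out in matrix entries beyond their leading terms. We quote the PBW theorems for $\HH$ and $\cD_q(GL_2)$ and the finite-dimensional representation theory of $U_q\mathfrak{sl}_2$, as does \cite{BJ}. No result of \cite{BJ} is used.

\subsection{Relation to earlier work}
From \cite{BJ} we keep the five generators (up to a change of variable), the passage from the reduction to $\cD_q(GL_2)^U$, and the plan of finding a basis of invariants by combining leading terms with a character count.

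Wen \cite{W} has proved an isomorphism for all $N$ over $\CC(q,t)$ by means of quantum radial parts, and \cite{GJV} treats the case $t=q$ by Schur--Weyl duality. Gupta and Longhi \cite{GL} identify $e\HH e$ with the $GL_2$ skein algebra of the punctured torus. For $SL_2$, presentations of the skein algebra, the spherical DAHA and the algebra of invariants are found in \cite{BP}, \cite{Ko,Te} and \cite{Co} respectively. To our knowledge, the only earlier proof of Theorem \ref{main} at all of its parameters is that of \cite{BJ}.

Several of our tools are familiar. Deriving Fricke's formula from the Cayley--Hamilton identity is classical; see \cite{Go}. Partial quantum traces and the quantum Cayley--Hamilton identity are standard for reflection equation algebras \cite{GPS}. The rank one DAHA is viewed as an algebra of $2\times2$ monodromy matrices in \cite{Ob,Ma}, and the centralizer of $T$ is studied in \cite{Ko,Te}. Filtrations that make the generators $q$-commute are a standard device, used for algebras like $\cD_q(GL_2)$ in \cite{BFR}. What we add is the dictionary above and the axioms common to its two sides.

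\subsection{Outline}
Section \ref{sec-trace} introduces trace systems and derives their relations. Sections \ref{sec-DAHA} and \ref{sec-Dq} define the two algebras and state a structure theorem for each (Theorems \ref{thm-H} and \ref{thm-D}). We deduce the isomorphism in Section \ref{sec-main}, and prove the two structure theorems in Sections \ref{sec-proofH} and \ref{sec-proofD}.

\section{Trace systems}\label{sec-trace}

\subsection{Parameters}\label{parameters}
As in \cite{BJ}, the ground ring $\Bbbk$ is one of the following:
\begin{itemize}
\item $\CC$, with $q,t\in\CC^\times$, $t^2\neq-1$, and either $q=1$ or $q$ not a root of unity;
\item $R_{t,q}=\CC[q^{\pm1},t^{\pm1},(1+t^2)^{-1}]$, with $q$ and $t$ indeterminates.
\end{itemize}

\subsection{Axioms and relations}
Let $\cA$ be a $\ZZ^2$-graded algebra, $\cZ$ a graded subalgebra, and $\tr:\cA\to\cZ$ a degree-preserving map of $\cZ$-bimodules. We do not assume that $\cZ$ is commutative or that $\tr$ is cyclic. For $x\in\cA$ put
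\[
x'=\tr(x)-x .
\]
For an ordinary $2\times2$ matrix this is the adjugate. Given invertible elements $A,D\in\cA$ of degrees $(1,0)$ and $(0,1)$, put
\[
c=\tr A,\quad d=\tr D,\quad s=\tr(D'A),\quad \alpha=A'A,\quad \delta=D'D,\quad M=DA^{-1}D^{-1}A .
\]

\begin{definition}\label{def-system}
These data form a \emph{trace system} if:
\begin{enumerate}
\item[(T1)] $\alpha$ and $\delta$ are units of $\cZ$, and $\alpha x=q^{2n}x\alpha$, $\delta x=q^{-2m}x\delta$ for all $x\in\cA$ of degree $(m,n)$;
\item[(T2)] $Ad=q^2DA+D'A$ and $cD=q^2DA+DA'$;
\item[(T3)] $(D'A)'=A'D$, that is, $s=D'A+A'D$.
\end{enumerate}
\end{definition}

By (T1), $A$ commutes with $\alpha$, hence with $A'=\alpha A^{-1}$ and with $c$. Likewise $D$ commutes with $\delta$, $D'$ and $d$.

\begin{lemma}\label{identities}
In a trace system, $q^2\tr(DA)=cd-s$, and
\begin{gather}
q^2dc=cd+(q^2-1)s,\qquad sd-ds=(q^2-1)\delta c,\qquad cs-sc=(q^2-1)d\alpha,\label{comm}\\
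s^2-csd+c^2\delta+\alpha d^2=\alpha\delta\,\tr(1+q^{-4}M).\label{fricke}
\end{gather}
\end{lemma}

\begin{proof}
From $D=d-D'$ we get $\tr(DA)=dc-s$, and then $\tr(DA')=dc-\tr(DA)=s$. Rewrite (T2) as
\[
Ad-dA=(q^2-1)DA,\qquad cD-Dc=(q^2-1)DA .
\]
The three relations \eqref{comm} are the traces of the first equation, of the first multiplied on the left by $D'$, and of the second multiplied on the right by $A'$. The first relation also gives $q^2\tr(DA)=q^2(dc-s)=cd-s$.

Next, multiply $cD=q^2DA+DA'$ on the right by $D'A=s-A'D$:
\[
c\delta A=q^2DAs-q^2D\alpha D+DA'D'A .
\]
By (T1), $q^2D\alpha D=\alpha D^2=\alpha dD-\alpha\delta$ and $DA'D'A=D\alpha A^{-1}\delta D^{-1}A=q^{-4}\alpha\delta M$. Thus
\[
\alpha\delta\,(1+q^{-4}M)=c\delta A+\alpha dD-q^2DAs .
\]
The trace of the right side is $c\delta c+\alpha d^2-(cd-s)s$. Substituting $ds=sd-(q^2-1)\delta c$ and $q^2\delta c=c\delta$ gives \eqref{fricke}.
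\end{proof}

A \emph{standard monomial} is a product
\[
c^i\alpha^js^kd^l\delta^m,\qquad i,k,l\geq0,\quad j,m\in\ZZ .
\]
It is \emph{polynomial} if $j,m\ge0$, and \emph{reduced} if $k\le1$.

\begin{lemma}\label{straighten}
Suppose that elements $c,\alpha^{\pm1},s,d,\delta^{\pm1}$ of an algebra satisfy \eqref{comm}, and that $\alpha$ and $\delta$ commute with them up to powers of $q$ as in \textup{(T1)}. Then the subalgebra they generate is spanned by standard monomials. Words without $\alpha^{-1},\delta^{-1}$ are combinations of polynomial standard monomials.
\end{lemma}

\begin{proof}
Adjacent letters of a word can be exchanged, up to a power of $q$, modulo words with fewer letters from $\{c,s,d\}$. No inverses are introduced. Induct on the number of such letters.
\end{proof}

\section{The double affine Hecke algebra and its spherical subalgebra}\label{sec-DAHA}

\begin{definition}
The algebra $\HH$ has invertible generators $T,X_1,X_2,Y_1,Y_2$ and relations
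\begin{gather*}
(T-t)(T+t^{-1})=0,\qquad TX_1T=X_2,\qquad TY_2T=Y_1,\qquad X_1X_2=X_2X_1,\\
Y_1Y_2=Y_2Y_1,\qquad Y_1X_1X_2=q^2X_1X_2Y_1,\qquad X_1Y_2=Y_2T^2X_1 .
\end{gather*}
It is graded by $\deg Y_i=(1,0)$, $\deg X_i=(0,1)$, $\deg T=(0,0)$. Its \emph{spherical subalgebra} is $e\HH e$, where $e=(1+tT)/(1+t^2)$ is the idempotent with $eT=Te=te$.
\end{definition}

\begin{proposition}[Cherednik \cite{Ch}]\label{PBW-H}
The elements $T^\epsilon Y_1^{i}Y_2^{j}X_1^{k}X_2^{l}$, with $\epsilon\in\{0,1\}$ and $i,j,k,l\in\ZZ$, form a basis of $\HH$.
\end{proposition}

\begin{theorem}\label{thm-H}
Let $\cA=\HH$, let $\cZ$ be the centralizer of $T$, and put
\[
\tr(x)=x+T^{-1}xT^{-1},\qquad A=Y_1,\qquad D=T^2X_1 .
\]
\begin{enumerate}
\item These data form a trace system, in which $M=q^2T^2$ and
\begin{gather*}
c=Y_1+Y_2,\qquad \alpha=Y_1Y_2,\qquad d=X_1+X_2,\qquad \delta=X_1X_2,\\
cd-s=T^{-2}Y_1X_1+Y_2X_2 .
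\end{gather*}
\item The reduced standard monomials, multiplied by $e$, form a basis of $e\HH e$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec-proofH}.

\section{Quantum differential operators and their Hamiltonian reduction}\label{sec-Dq}

\subsection{The algebra $\cD_q(GL_2)$}
Put $h=q-q^{-1}$. For a $2\times2$ matrix $B=(b_{ij})$ over any algebra, put $\tr_qB=b_{11}+q^{-2}b_{22}$ and $\detq B=b_{11}b_{22}-q^2b_{12}b_{21}$. Define $4\times4$ matrices
\[
\sigma=\begin{pmatrix}q&0&0&0\\0&h&1&0\\0&1&0&0\\0&0&0&q\end{pmatrix},\qquad
B_2=\begin{pmatrix}B&0\\0&B\end{pmatrix},\qquad B_\pm=\sigma B_2\sigma^{\pm1}.
\]
Here $\sigma^{-1}=\sigma-h$, so that
\begin{equation}\label{Bpm}
\begin{aligned}
B_+&=\left(\begin{array}{cc|cc}
q^2b_{11}&qhb_{12}&qb_{12}&0\\
qhb_{21}&b_{11}+h^2b_{22}&hb_{22}&qb_{12}\\ \hline
qb_{21}&hb_{22}&b_{22}&0\\
0&qb_{21}&0&q^2b_{22}\end{array}\right),\\[4pt]
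B_-&=\left(\begin{array}{cc|cc}
b_{11}&0&qb_{12}&0\\
q^{-1}hb_{21}&b_{11}&h(b_{22}-b_{11})&q^{-1}b_{12}\\ \hline
q^{-1}b_{21}&0&b_{22}&0\\
0&qb_{21}&-qhb_{21}&b_{22}\end{array}\right).
\end{aligned}
\end{equation}

\begin{definition}
The algebra $\cD^+$ is generated by the entries of $A=(a_{ij})$ and $D=(\partial_{ij})$, of degrees $(1,0)$ and $(0,1)$, with relations
\begin{equation}\label{rel}
A_+A_2=A_2A_+,\qquad D_+D_2=D_2D_+,\qquad D_+A_2=A_2D_- .
\end{equation}
The algebra $\cD=\cD_q(GL_2)$ is its localization at $\detq A$ and $\detq D$.
\end{definition}

These are the relations of \cite{VV,J,BJ}: in the notation of \cite{BJ}, $B_+=R_{21}B_1R$ and $B_-=R_{21}B_1R_{21}^{-1}$. The first equation in \eqref{rel} reads
\begin{equation}\label{aa}
\begin{aligned}
a_{12}a_{11}&=a_{11}a_{12}+(1-q^{-2})a_{12}a_{22},&\qquad a_{22}a_{11}&=a_{11}a_{22},\\
a_{21}a_{11}&=a_{11}a_{21}-(1-q^{-2})a_{22}a_{21},& a_{22}a_{12}&=q^2a_{12}a_{22},\\
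a_{21}a_{12}&=a_{12}a_{21}+(1-q^{-2})(a_{11}a_{22}-a_{22}^2),& a_{22}a_{21}&=q^{-2}a_{21}a_{22},
\end{aligned}
\end{equation}
and the second is the same with $\partial$ in place of $a$.

\begin{proposition}[Jordan {\cite[Theorem 5.3]{J}}]\label{PBW-D}
The ordered monomials in $a_{11}$, $a_{12}$, $a_{21}$, $a_{22}$, $\partial_{11}$, $\partial_{12}$, $\partial_{21}$, $\partial_{22}$ form a basis of $\cD^+$.
\end{proposition}

\subsection{The action of $U$}
The algebra $\cD$ is a module algebra over $U=U_q\mathfrak{gl}_2$ \cite{J}. In our conventions $K_1,K_2$ are grouplike,
\[
\Delta E=E\otimes K_1K_2^{-1}+1\otimes E,\qquad \Delta F=F\otimes1+K_1^{-1}K_2\otimes F,
\]
and the vector representation $\rho$ sends $K_1,K_2,E,F$ to $\mathrm{diag}(q^{-1},1)$, $\mathrm{diag}(1,q^{-1})$ and the matrix units $e_{21}$, $e_{12}$. The action on the entries of $B=A$ or $B=D$ is
\begin{equation}\label{action}
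u\rhd B=\rho(Su_{(1)})\,B\,\rho(u_{(2)}).
\end{equation}
Explicitly, $K_1$ and $K_2^{-1}$ both multiply $b_{ij}$ by $q^{j-i}$, and
\begin{equation}\label{EF}
E\rhd B=\begin{pmatrix}b_{12}&0\\b_{22}-b_{11}&-q^2b_{12}\end{pmatrix},\qquad
F\rhd B=\begin{pmatrix}-q^{-1}b_{21}&q^{-1}(b_{11}-b_{22})\\0&qb_{21}\end{pmatrix}.
\end{equation}
An element is \emph{invariant} if it is killed by $E$, $F$, $K_1-1$ and $K_2-1$. This makes sense for every $\Bbbk$ above; at $q=1$ it means invariance under conjugation by $GL_2$.

\subsection{The Hamiltonian reduction}
The quantum moment map $\mu_q:\mathcal O_q(GL_2)\to\cD$ of \cite{J} sends the matrix $L$ of generators, which satisfies \eqref{aa}, to $M=DA^{-1}D^{-1}A$. Following \cite{BJ}, put
\[
z=\tr_qM-q^4(t^{-2}+q^{-2}t^2),\qquad \Red=(\cD/\cD z)^U .
\]
The ideal $\mathcal I_t$ of \cite{BJ} has two generators. The first is sent by $\mu_q$ to $z$. The second, $\detq L-q^8$, is sent to zero; we check this in Remark \ref{detM}.

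\begin{theorem}\label{thm-D}
Let $\cA=\mathrm{Mat}_2(\cD)$, let $\cZ=\cD$ be the subalgebra of scalar matrices, and let $\tr=\tr_q$.
\begin{enumerate}
\item With the matrices $A$ and $D$, these data form a trace system, in which $\alpha=q^{-2}\detq A$ and $\delta=q^{-2}\detq D$.
\item The standard monomials form a basis of $\cD^U$.
\item The element $z$ is central in $\cD^U$, and the natural map $\cD^U/\cD^Uz\to\Red$ is bijective.
\end{enumerate}
\end{theorem}

The product on the reduction is the one induced from $\cD^U$. The proof is in Section \ref{sec-proofD}.

\section{The quantum Harish-Chandra isomorphism}\label{sec-main}

\begin{theorem}[Balagovi\'c--Jordan]\label{main}
For $\Bbbk$, $q$ and $t$ as in Section \ref{parameters}, there is a unique isomorphism of graded algebras $HC_{t,q}:\Red\to e\HH e$ with
\begin{gather*}
\begin{aligned}
\tr_qA&\mapsto e(Y_1+Y_2)e,&\qquad \detq A&\mapsto q^2eY_1Y_2e,\\
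\tr_qD&\mapsto e(X_1+X_2)e,& \detq D&\mapsto q^2eX_1X_2e,
\end{aligned}\\
q^2\tr_q(DA)\mapsto e(t^{-2}Y_1X_1+Y_2X_2)e .
\end{gather*}
\end{theorem}

\begin{proof}
Let $c,\alpha,s,d,\delta\in\cD^U$ come from Theorem \ref{thm-D}. Let $\bar c,\bar\alpha,\bar s,\bar d,\bar\delta$ be the images of the corresponding elements of Theorem \ref{thm-H} under the homomorphism $x\mapsto ex$ from the centralizer of $T$ to $e\HH e$.

Consider the subalgebra of $\cD^U\times e\HH e$ generated by $(c,\bar c)$, $(\alpha,\bar\alpha)^{\pm1}$, $(s,\bar s)$, $(d,\bar d)$, $(\delta,\bar\delta)^{\pm1}$. By Lemmas \ref{identities} and \ref{straighten} it is spanned by standard monomials, and their first components form a basis of $\cD^U$. It is therefore the graph of a graded homomorphism $\phi:\cD^U\to e\HH e$. Since $q^2\tr_q(DA)=cd-s$, this homomorphism takes the five prescribed values, and it is determined by them.

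Put $\kappa=(1+t^{-2})(1+q^{-2}t^2)$. In the two trace systems we have, respectively,
\[
\tr_q(1+q^{-4}M)=\kappa+q^{-4}z,\qquad e\tr(1+q^{-4}M)=e(1+T^{-2})(1+q^{-2}T^2)=\kappa e .
\]
As \eqref{fricke} holds in both, $\phi(z)=0$. So $\phi$ descends to $\cD^U/\cD^Uz=\Red$. It sends the reduced standard monomials to a basis of $e\HH e$, and it remains to show that they span $\cD^U/\cD^Uz$.

Their span $V$ is stable under left multiplication by $c,\alpha^{\pm1}$ and right multiplication by $d,\delta^{\pm1}$. It is thus enough to prove $s^k\in V$, which we do by induction on $k$. For $k\geq2$, relation \eqref{fricke} gives, modulo $z$,
\[
s^k=s^{k-2}(cs-\alpha d)\cdot d+s^{k-2}(\kappa\alpha-c^2)\cdot\delta .
\]
The factors in front of $d$ and $\delta$ have degrees $(k,k-1)$ and $(k,k-2)$. By Lemma \ref{straighten} they are combinations of polynomial standard monomials of those degrees, in which the exponent of $s$ must be less than $k$. So they lie in $V$, and hence so does $s^k$.
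\end{proof}

\begin{remark}
The spanning argument uses only the $q$-commutation of $\alpha$ and $\delta$, the relations \eqref{comm}, and $s^2-csd+c^2\delta+\alpha d^2=\kappa\alpha\delta$. These relations therefore present both algebras. The presentations in \cite{BJ} use the generator $cd-s$ in place of $s$.
\end{remark}

\section{Proof of Theorem \ref{thm-H}}\label{sec-proofH}

\subsection{The trace system}
Since $T-T^{-1}$ is a scalar, $Tx+xT^{-1}=xT+T^{-1}x$ for all $x$. This says that $\tr(x)\in\cZ$, and $\tr$ is clearly a map of $\cZ$-bimodules. We have $x'=T^{-1}xT^{-1}$, so
\[
A=Y_1,\qquad A'=Y_2,\qquad D=TX_2T^{-1},\qquad D'=TX_1T^{-1}.
\]
The elements $X_1X_2=(X_1T)^2=(TX_1)^2$ and $Y_1Y_2=(TY_2)^2=(Y_2T)^2$ commute with $T$, as does $d=T(X_1+X_2)T^{-1}$. This gives the stated values of $c,d,\alpha,\delta$.

The last defining relation of $\HH$ is exactly (T3):
\[
(D'A)'=X_1Y_2=Y_2T^2X_1=A'D .
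\]
Multiplying by $T$ on both sides gives $D'A=Y_1X_2$. Hence $D'AX_1=Y_1X_1X_2=q^2\delta A=q^2D'DA$, and cancelling $D'$ we obtain
\[
q^2DA=Y_1X_1 .
\]
Using these formulas and $c=TcT^{-1}=Y_1T^{-2}+T^2Y_2$, we find
\begin{align*}
Ad&=Y_1X_1+Y_1X_2=q^2DA+D'A,\\
cD&=Y_1X_1+T^2A'D=Y_1X_1+T^2X_1Y_2=q^2DA+DA',\\
\alpha D&=AA'D=Y_1X_1Y_2=q^2D\alpha .
\end{align*}
The first two lines are (T2). Axiom (T1) need only be checked for $x=T,A,D$, which together with their inverses generate $\HH$. Its two nontrivial cases are the third line and the defining relation $A\delta=q^2\delta A$. Finally, $M=D(A^{-1}DA)^{-1}=q^2DX_1^{-1}=q^2T^2$, and by Lemma \ref{identities},
\[
cd-s=\tr(Y_1X_1)=T^{-1}\tr(Y_1X_1)T=Y_2X_2+T^{-2}Y_1X_1 .
\]

\subsection{A basis of the spherical subalgebra}
Let $\Lambda=\Bbbk[c,\alpha^{\pm1}]\otimes\Bbbk[d,\delta^{\pm1}]$ act on $e\HH$, the first factor on the left and the second on the right. These factors are the rings of symmetric Laurent polynomials in the $Y_i$ and in the $X_i$. By Proposition \ref{PBW-H}, $e\HH$ is thus a free $\Lambda$-module with basis $e,\ eY_1,\ eX_1,\ eY_1X_1$. Substituting $Y_2=c-Y_1$ and $X_2=d-X_1$ in the formula for $cd-s$ gives
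\[
es=c\,eX_1+eY_1\,d-(1+t^{-2})\,eY_1X_1 ,
\]
so $e,\ eY_1,\ eX_1,\ es$ is also a basis. The projection $x\mapsto xe$ onto $e\HH e$ is $\Lambda$-linear and fixes $e$ and $es$. It sends $eY_1$ and $eX_1$ into $\Lambda e$, because $ce=(1+t^{-2})eY_1e$ and $ed=(1+t^2)eX_1e$. Hence $e\HH e$ is free over $\Lambda$ on $e$ and $es$, which is part (2). \qed

\section{Proof of Theorem \ref{thm-D}}\label{sec-proofD}

\subsection{The trace system}
We work first in $\cD^+$. For a $4\times4$ matrix $N$ with $2\times2$ blocks $N_{ij}$, put $p(N)=N_{11}+q^{-2}N_{22}$, so that $p(B_2NC_2)=B\,p(N)\,C$. Let $\xi$ be the row vector $(0,1,-q,0)$. Then $\xi\sigma=-q^{-1}\xi$, and $\xi B_2$ determines $B$. Since
\[
B'=\begin{pmatrix}q^{-2}b_{22}&-b_{12}\\-b_{21}&b_{11}+(q^{-2}-1)b_{22}\end{pmatrix},
\]
we read off from \eqref{Bpm} that
\[
p(B_+)=q^2B+B',\qquad p(B_-)=\tr_qB,\qquad \xi B_+=\xi(B')_2 .
\]
The last formula is equivalent to $\xi B_2\sigma=-q\,\xi(B')_2$. As $\sigma$ is symmetric, transposing the middle one gives $p(\sigma^{-1}B_2\sigma)=\tr_qB$.

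\smallskip\noindent\emph{Axiom \textup{(T2)}.}
Apply $p$ to the relation $D_+A_2=A_2D_-$ and to its equivalent form
\begin{equation}\label{cross2}
D_2A_+=(\sigma^{-1}A_2\sigma)D_2 .
\end{equation}
The results are $(q^2D+D')A=Ad$ and $D(q^2A+A')=cD$.

\smallskip\noindent\emph{Axiom \textup{(T3)}.}
Multiply $D_+A_2\sigma=A_2\sigma D_2$ on the left by $\xi$. The left side becomes $\xi(D'A)_2\sigma=-q\,\xi((D'A)')_2$, and the right side becomes $-q\,\xi(A'D)_2$.

\smallskip\noindent\emph{Axiom \textup{(T1)}.}
The four entries of the equation $A'A=q^{-2}\detq A$ are four of the relations \eqref{aa}. Applying $p$ to $A_+A_2=A_2A_+$ gives $A'A=AA'$. So $c$ and $\alpha$ are scalar matrices commuting with $A$, and likewise $d$ and $\delta$ commute with $D$. In particular $D_+$ commutes with $(D')_2$, whence $\xi D_+^2=\xi(D'D')_2$. Conjugating $\delta=D_2d-D_2^2$ by $\sigma$ gives $\delta=D_-d-D_-^2$, so
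\[
A_2\delta=D_+A_2d-D_+^2A_2 .
\]
Multiplying on the left by $\xi$ and using (T2), we get $A\delta=D'(Ad-D'A)=q^2\delta A$.

The assignment $a_{ij}\leftrightarrow\partial_{ji}$ extends to an anti-automorphism of $\cD^+$: combined with transposition, it exchanges the first two relations \eqref{rel} and turns the third into \eqref{cross2}. It exchanges $\alpha$ and $\delta$, so $\alpha D=q^2D\alpha$. Thus $\alpha$ and $\delta$ satisfy the Ore condition. In $\cD$ they become units, $A$ and $D$ become invertible, and (T1) holds. This proves (1).

\subsection{A basis of the invariants}
Call a matrix $B$ \emph{covariant} if it satisfies \eqref{action}. Covariant matrices form a subalgebra. By the explicit form \eqref{EF} of the action, the quantum trace of a covariant matrix is invariant, and a scalar matrix is covariant exactly when the scalar is invariant. Hence $c$ and $d$ are invariant, $A'$ and $D'$ are covariant, and $s,\alpha,\delta$ are invariant.

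Every $x\in\cD^U$ satisfies $\alpha^nx\delta^n\in(\cD^+)^U$ for large $n$. So for (2) it suffices to show that the polynomial standard monomials form a basis of $(\cD^+)^U$.

\smallskip\noindent\emph{Independence.}
Give the entries of $A$ and of $D$ the \emph{heights}
\[
\begin{pmatrix}5&2\\4&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}5&4\\2&0\end{pmatrix}
\]
respectively, and filter $\cD^+$ by the total height of words. Any two generators commute up to a power of $q$, modulo words of smaller height. For \eqref{aa} and its analogue for $D$, this amounts to $7>2$, $9>4$ and $6>5$. In $D_+A_2=A_2D_-$, the $(k,l)$ entry of the $(i,j)$ block equates $\partial_{ij}a_{kl}$ with a power of $q$ times $a_{kl}\partial_{ij}$, up to the terms that carry a factor $h$ in \eqref{Bpm}. The table compares the height of $\partial_{ij}a_{kl}$ with the largest height of those terms; a dash means there are none.
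\[
\begin{array}{c|cccc}
&a_{11}&a_{12}&a_{21}&a_{22}\\ \hline
\partial_{11}&10>8&7>4&9>7&5>4\\
\partial_{12}&9>7&-&8>5&4>2\\
\partial_{21}&7>4&4>0&-&-\\
\partial_{22}&5>4&-&4>2&-
\end{array}
\]
By Proposition \ref{PBW-D}, the associated graded algebra is a polynomial ring in eight $q$-commuting variables. In particular $\cD^+$ and $\cD$ are domains. The leading terms of $c,\alpha,s,d,\delta$ are
\[
a_{11},\qquad -a_{12}a_{21},\qquad -\partial_{12}a_{21},\qquad \partial_{11},\qquad -\partial_{12}\partial_{21}.
\]
So the leading term of $c^i\alpha^js^kd^l\delta^m$ is a unit times $a_{11}^i\,a_{12}^j\,a_{21}^{j+k}\,\partial_{11}^l\,\partial_{12}^{k+m}\,\partial_{21}^m$. These monomials are distinct, which proves independence.

\smallskip\noindent\emph{Spanning.}
Work first over the fraction field of $\Bbbk$. The graded pieces of $\cD^+$ are finite-dimensional weight modules, so they are completely reducible, with constituents of character $\chi_n=y^{-n}+y^{-n+1}+\dots+y^n$ \cite[Chapter 2]{Ja}. Here $y$ denotes the weight of $a_{12}$. By Proposition \ref{PBW-D}, the graded character of $\cD^+$ is $f(u)f(v)$, where
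\[
f(u)=\frac1{(1-u)^2(1-uy)(1-uy^{-1})}=\frac{\sum_{n\ge0}\chi_nu^n}{(1-u)(1-u^2)} .
\]
The character $\chi_0$ occurs in $\chi_m\chi_n$ once if $m=n$, and otherwise not at all. So $(\cD^+)^U$ has Hilbert series
\[
\frac1{(1-u)(1-u^2)(1-uv)(1-v)(1-v^2)} .
\]
This series also counts the polynomial standard monomials, which therefore span.

If $\Bbbk=R_{t,q}$, expand an element of $(\cD^+)^U$ in these monomials over the fraction field. Their leading terms are distinct and have unit coefficients, so descending induction on height shows that the coefficients of the expansion lie in $\Bbbk$. This proves (2).

\subsection{Passing to the reduction}
By \eqref{fricke}, $z$ is invariant. By (T2), $AdA^{-1}=q^2D+D'$ commutes with $D$, so $d$ commutes with $A^{-1}DA$ and hence with $M$. In the same way $c$ commutes with $DAD^{-1}$ and hence with $M$. Thus $z$ commutes with $c$ and $d$, and by (T1) with $\alpha$ and $\delta$. If $q\ne1$, it commutes with $s$ by the first relation in \eqref{comm}; if $q=1$, then $\cD$ is commutative. So $z$ is central in $\cD^U$.

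If $\Bbbk=\CC$, then $\cD$ is completely reducible, so the sequence $\cD\xrightarrow{\,\cdot z\,}\cD\to\cD/\cD z\to0$ stays exact on taking invariants. This gives (3).

If $\Bbbk=R_{t,q}$, let $\cD_0$ be the same algebra defined over $\Bbbk_0=\CC[q^{\pm1}]$. Let an indeterminate $x$ act on $\cD_0$ by right multiplication by $\tr_qM$, and on $\Bbbk$ by $q^4t^{-2}+q^2t^2$. Then $\cD/\cD z=\cD_0\otimes_{\Bbbk_0[x]}\Bbbk$. The ring $\Bbbk$ is a localization of $\Bbbk_0[t^{\pm1}]$, which is free over $\Bbbk_0[x]$ on $1,t,t^2,t^3$. So $\Bbbk$ is flat over $\Bbbk_0[x]$ and over $\Bbbk_0$. The invariants are the common kernel of four $\Bbbk_0[x]$-linear operators, and so they commute with these base changes:
\[
(\cD/\cD z)^U=\cD_0^U\otimes_{\Bbbk_0[x]}\Bbbk=\cD^U/\cD^Uz .
\]
This completes the proof. \qed

\begin{remark}\label{detM}
The identity $\detq M=q^8$, noted in \cite{BJ}, was not needed above. It shows that $\cD z=\cD\mu_q(\mathcal I_t)$, and it can be proved as follows. Multiply $q^2DA=cD-DA'$ by $A'$ on the left and by $D'$ on the right, and use (T1) and (T3):
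\[
q^2\alpha\delta M^{-1}=q^2A'DAD'=cA'\delta-sA'D'+q^{-2}\alpha(dD'-\delta).
\]
We have $\tr_q(B')=q^{-2}\tr_qB$ for all $B$, so $\tr_q(A'D')=\tr_q(A'd-(D'A)')=q^{-2}(cd-s)$. Taking traces and using the last relation in \eqref{comm} gives
\[
\alpha\delta\tr_q(1+q^4M^{-1})=s^2-csd+c^2\delta+\alpha d^2 .
\]
By \eqref{fricke} and Theorem \ref{thm-D}(2), it follows that $q^8\tr_q(M^{-1})=\tr_qM\neq0$. On the other hand, $M$ satisfies \eqref{aa} because $\mu_q$ is a homomorphism \cite{J}. Hence $M'=q^{-2}\detq(M)M^{-1}$, and taking traces gives $\tr_qM=\detq(M)\tr_q(M^{-1})$. Since $\cD$ is a domain, $\detq M=q^8$.
\end{remark}

\begin{thebibliography}{BFR}

\bibitem[BJ]{BJ} M. Balagovi\'c and D. Jordan, \emph{The Harish-Chandra isomorphism for quantum $GL_2$}, J. Noncommut. Geom. 12 (2018), 1161--1197; arXiv:1603.09218.

\bibitem[BFR]{BFR} S. Baseilhac, M. Faitg and P. Roche, \emph{Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras}, arXiv:2302.00396.

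\bibitem[BP]{BP} D. Bullock and J. Przytycki, \emph{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. 128 (2000), 923--931.

\bibitem[Ch]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem[Co]{Co} J. Cooke, \emph{Kauffman skein algebras and quantum Teichm\"uller spaces via factorisation homology}, arXiv:1811.09293.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[Go]{Go} W. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, in Handbook of Teichm\"uller theory, Vol. II, Eur. Math. Soc., 2009.

\bibitem[GJV]{GJV} S. Gunningham, D. Jordan and M. Vazirani, \emph{Quantum character theory}, arXiv:2309.03117.

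\bibitem[GL]{GL} K. Gupta and P. Longhi, \emph{Spherical DAHA as an algebra of framed BPS states}, arXiv:2609.07911.

\bibitem[GPS]{GPS} D. Gurevich, P. Pyatov and P. Saponov, \emph{Hecke symmetries and characteristic relations on reflection equation algebras}, Lett. Math. Phys. 41 (1997), 255--264.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[J]{J} D. Jordan, \emph{Quantized multiplicative quiver varieties}, Adv. Math. 250 (2014), 420--466; arXiv:1010.4076.

\bibitem[Ko]{Ko} T. Koornwinder, \emph{Zhedanov's algebra $AW(3)$ and the double affine Hecke algebra in the rank one case. II. The spherical subalgebra}, SIGMA 4 (2008), 052.

\bibitem[LS]{LS} T. Levasseur and J. T. Stafford, \emph{The kernel of an homomorphism of Harish-Chandra}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 385--397.

\bibitem[Ma]{Ma} M. Mazzocco, \emph{Embedding of the rank 1 DAHA into $Mat(2,\mathbb T_q)$ and its automorphisms}, arXiv:1603.03770.

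\bibitem[Ob]{Ob} A. Oblomkov, \emph{Double affine Hecke algebras of rank 1 and affine cubic surfaces}, arXiv:math/0306393.

\bibitem[Te]{Te} P. Terwilliger, \emph{The universal Askey--Wilson algebra and DAHA of type $(C_1^\vee,C_1)$}, SIGMA 9 (2013), 047.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Double affine Hecke algebras at roots of unity}, Represent. Theory 14 (2010), 510--600.

\bibitem[W]{W} J. J. Wen, \emph{Quantum Harish-Chandra isomorphism for the double affine Hecke algebra of $GL_n$}, J. \'Ec. polytech. Math. 13 (2026), 203--254.

\end{thebibliography}

\end{document}
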